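\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{Remark}[theorem]{Remark}

\renewcommand{\paragraph}[1]{\vspace{0.15cm}\noindent{\bf #1}.}
\newcommand{\MPC}{\textsf{MPC}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\quo}{\mathbin{\mathrm{div}}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\poly}{poly}

\begin{document}

\title{\Large Exact Distances, Reachability, and Maximum Matching with Batch Updates in the Massively Parallel Computation Model}
\author{Claude}
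\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\small
Constant-round dynamic algorithms in the Massively Parallel Computation model are known for problems such as undirected connectivity, Minimum Spanning Forest, and Maximal Matching. We give such algorithms for Directed Reachability, exact Shortest Paths, and exact Maximum Matching in general graphs.

The local memory is $S=n^{\alpha}$ for any constant $\alpha\in(0,1]$. One batch may change all the edges incident to $\Theta(\sqrt S)$ vertices, and it is processed in $\bigO(1)$ rounds in the worst case, against an adaptive adversary. With total memory $\bigO(n^2)$, which is linear for dense graphs, we maintain the transitive closure, an exact distance oracle for unweighted digraphs that can output a whole shortest path tree, and the size of a maximum matching. These algorithms also run in the Congested Clique. With larger polynomial total memory, we maintain a maximum weight matching explicitly, as well as all weighted distances. Under the 2-cycle conjecture and for $\alpha<1$, solving any of these problems from scratch takes $\Omega(\log n)$ rounds with any polynomial total memory.
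\end{abstract}

\section{Introduction.}

\subsection{The \MPC{} Model.}
In the Massively Parallel Computation model (\MPC) \cite{KSV}, the data is spread over machines that hold $\bigO(S)$ words of $\Theta(\log n)$ bits each. In one round, every machine computes on its own data and then sends and receives $\bigO(S)$ words. The \emph{total memory} is $S$ times the number of machines, and the main measure of efficiency is the number of rounds.

Throughout the paper, $n$ is the number of vertices and $S=\Theta(n^\alpha)$ for a constant $\alpha\in(0,1]$. Hidden constants may depend on $\alpha$. For $\alpha=1$, an algorithm with total memory $\bigO(n^2)$ can be run in the Congested Clique with constant overhead \cite{Lenzen}.

\subsection{Batches of Updates.}
We consider a graph on a fixed vertex set whose edges change over time. A \emph{batch of width $k$} consists of a set $T$ of at most $k$ vertices and of any number of insertions, deletions, and weight changes of edges that have an endpoint in $T$. Any $k$ edge updates form such a batch. So do $k$ vertex updates, which may involve $\Theta(kn)$ edges. After each batch, the algorithm has to report the solution for the current graph.

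\subsection{Exact Graph Problems in \MPC{} and the Motivation for Dynamic Algorithms.}
The \emph{2-cycle conjecture} says that for $\alpha<1$ and polynomial total memory, distinguishing one $n$-vertex cycle from two $n/2$-vertex cycles takes $\Omega(\log n)$ rounds (see \cite{NS}). It applies to all the problems that we study.

\paragraph{Results related to Reachability and Shortest Paths}
Repeated matrix squaring solves both problems in $\bigO(\log n)$ rounds with polynomial total memory. Either problem tells whether a graph is connected, so the conjecture implies that this is optimal.

\paragraph{Results related to Maximum Matching}
The algorithm of Mulmuley, Vazirani, and Vazirani \cite{MVV} can be run in $\bigO(\log n)$ rounds with polynomial total memory. This is again conditionally optimal: if $n/2$ is odd, then the single cycle has a perfect matching and the two cycles do not.

\paragraph{The motivation for dynamic algorithms}
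If the conjecture holds, then no polynomial number of machines makes recomputation fast. The remaining hope for a constant number of rounds is to reuse the work done for the previous graph.

\subsection{Dynamic Graph Algorithms in \MPC.}
Italiano et al.\ \cite{ILMP} gave constant-round algorithms for single updates, and Dhulipala et al.\ \cite{DDKPSS} maintained connectivity under batches. Nowicki and Onak \cite{NO} asked how large a batch can be processed in $\bigO(1)$ rounds when communication is limited only by memory. They handled $\Theta(S)$ edge updates for Minimum Spanning Forest and 2-Edge Connected Components, and $\Theta(S^{1-\eps})$ for Maximal Matching. Czumaj, Mishra, and Mukherjee \cite{CMM} reduced the total memory for connectivity and related problems. Batch updates in the Congested Clique were studied by Foerster et al.\ \cite{FKPRS}, who considered matrix multiplication and triangle counting, among other problems.

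The \MPC{} algorithms above concern undirected connectivity and maximal or approximate matchings. We follow the objective of \cite{NO} and ask whether the advantage of dynamic algorithms extends to directed graphs, exact distances, and maximum matchings.

\subsection{Our Results.}
We show that it does. Table~\ref{t:results} lists the results. All of them hold for batches of width $\bigO(\sqrt S)$.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}\hline
Problem & Rounds & Total memory & Theorem\\\hline
Distance oracle and shortest path trees, unweighted & $\bigO(1)$ & $\bigO(n^2)$ & \ref{thm:dist}\\\hline
Transitive closure, strongly connected components & $\bigO(1)$ & $\bigO(n^2)$ & \ref{thm:dist}\\\hline
Maximum matching size, Gallai--Edmonds partition & $\bigO(1)$ & $\bigO(n^2)$ & \ref{thm:size}\\\hline
Explicit maximum weight matching & $\bigO(1)$ & $\poly(n)$ & \ref{thm:weighted}\\\hline
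All-pairs weighted distances, explicit paths & $\bigO(1)$ & $\poly(n)$ & \ref{thm:weighted}\\\hline
\end{tabular}
\caption{The cost of one batch. Weights are polynomially bounded positive integers.}\label{t:results}
\end{table}

\paragraph{Distances and Reachability}
Distances in a digraph can be read from the degrees of the entries of $\adj(xI-A)$, where $A$ is a randomly weighted adjacency matrix. This adjugate has $n^3$ coefficients, but $\bigO(n)$ polynomials determine it. Our main technical result is that these polynomials can be updated after a change of $A$ of rank $\sqrt S$ in $\bigO(1)$ rounds with $\bigO(n^2)$ total memory. Thus the memory does not grow with the width of the batch. After a batch we can report the distances of any $n$ pairs, and hence a shortest path tree from any source, in $\bigO(1)$ rounds. The transitive closure alone can contain $\Omega(n^2)$ bits of information, so as a function of $n$ the memory is optimal up to the word size.

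\paragraph{Maximum Matching}
Within the same bounds we maintain the size of a maximum matching in a general graph. We also maintain the Gallai--Edmonds partition, which provides an optimal set in the Tutte--Berge formula.

\paragraph{Weighted problems}
With polynomial total memory we maintain all weighted distances deterministically. We also maintain the edges of a maximum weight matching. For this we use randomness only during preprocessing, and with probability $1-2^{-n}$ the algorithm is then correct on every update sequence of any length.

\begin{Remark}\rm
Our algorithms solve harder problems than those of \cite{NO}, but fall short of them in two respects. The total memory is not linear in the number of edges when the graph is sparse. Also, for updates of pairwise disjoint edges we handle $\sqrt S$ updates per batch rather than $S$. We discuss the second point in Section~\ref{sec:batch}.
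\end{Remark}

\subsection{Comparison with Other Results.}
Our starting point is the algebraic approach to sequential dynamic algorithms. Sankowski used a dynamic matrix inverse for reachability \cite{San04} and a dynamic rank for the size of a matching \cite{San07} (see also \cite{BKZ}). Van den Brand and Saranurak \cite{BS} used the adjugate of a polynomial matrix to answer distance queries after a batch of changes.

The closest work is that of Karczmarz and Sankowski \cite{KS}. Building on \cite{FS}, they maintain the Frobenius form of a generic matrix and obtain a sequential distance oracle with $\tilde\bigO(n^2)$ time per vertex update and $\tilde\bigO(n)$ time per query. See \cite{BKP} for recent progress in this direction. Our representation is a polynomial version of theirs, and the use of a random adjacency matrix to ensure genericity is taken from their paper. Their update has rank one and relies on recursive procedures. Ours has rank $\sqrt S$ and takes a constant number of rounds. To obtain it, we adapt two ideas from computer algebra. One is the use of Newton's identities to replace the Euclidean algorithm in constant depth, due to Andrews and Wigderson \cite{AW}. The other is the reduction of structured matrix products to products of polynomial matrices, due to Bostan et al.\ \cite{BJMS}.

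Work in dynamic complexity already implies constant-round algorithms with large polynomial total memory for small batches. Hesse \cite{Hesse} maintains reachability under single updates with constant-depth threshold circuits. Datta et al.\ \cite{DMVZ,DKMTVZ,DGJMST} treat reachability, distances, and bipartite matching under at most polylogarithmically many changes, in part for restricted graph classes or non-uniformly, using the Woodbury identity and isolation. Section~\ref{sec:weighted} is a fairly direct extension of that approach to polynomially large batches and general graphs.

\section{Maximum Batch Size.}\label{sec:batch}
Nowicki and Onak \cite{NO} observed that one batch can encode a static instance. They concluded that $S^{1+\eps}$ edge updates need $\Omega(\log n)$ rounds under the 2-cycle conjecture. Their argument applies to all our problems.

The same observation gives a barrier at width $\sqrt S$. Suppose that batches of width $\kappa=S^{1/2+\eps}$, where $0<\eps\le 1/2$, can be processed in $\bigO(1)$ rounds. The state of the algorithm for the empty graph does not depend on the input, so it can be prepared in advance. One batch then creates an arbitrary graph on $\kappa$ vertices. This gives a constant-round static algorithm with local memory $\kappa^{2/(1+2\eps)}$, which is polynomially smaller than the input size $\kappa^2$. We are not aware of such an algorithm for directed reachability, exact distances, or maximum matching.

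This is a barrier and not a lower bound. It also says nothing about batches of between $\sqrt S$ and $S$ scattered edge updates, and we leave that range open.

\section{A Compressed Adjugate for the \MPC{} Model.}\label{sec:ds}
By adding isolated vertices, we assume that $n$ is a large power of two. We fix a power of two $k=\Theta(\sqrt S)$ with $k^2\le n$. A batch of width $\bigO(\sqrt S)$ can be split into $\bigO(1)$ batches of width $k$, so we only consider the latter. We call a computation \emph{cheap} if it takes $\bigO(1)$ rounds and $\bigO(n^2)$ total memory.

Fix a constant $c\ge1$, and let $2^e$ be the least power of two that is at least $n^{2c+4}$. In Sections~\ref{sec:ds}--\ref{sec:size} we work over $\F=\F_p$, where $p$ is the least prime with $p\equiv1\pmod{2^e}$. By Linnik's theorem $p\le\poly(n)$. Hence a field element takes $\bigO(1)$ words, and every machine can find $p$ and a primitive $2^e$-th root of unity on its own. We write $f\quo\chi$ and $f\bmod\chi$ for the quotient and the remainder of polynomials.

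\begin{fact}[\cite{Goodrich,GSZ}]\label{f:basic}
For $N\le\poly(n)$ words, sorting, making $N$ copies in total, and computing sums, products, or minima of disjoint groups can be done deterministically in $\bigO(1)$ rounds with total memory $\bigO(N+S)$.
\end{fact}

\subsection{Arithmetic on matrices and polynomials.}
In the next lemma, small instances that run in parallel are packed together on machines, so their memory bounds add up.

\begin{lemma}\label{l:mult}
Each of the following takes $\bigO(1)$ rounds, as long as all degrees involved are $\bigO(n^2)$.
\begin{enumerate}
\item Multiplying two polynomials of degree less than $d$, or computing a discrete Fourier transform of length $d$ (a power of two) or its inverse, with memory $\bigO(d)$.
\item Computing $f^j$, $\sum_{i<j}f^i$, or $\sum_{i\le j}f^i/i!$ for $f$ of degree less than $d$, with memory $\bigO(jd)$.
\item Multiplying an $a_1\times a_2$ matrix by an $a_2\times a_3$ matrix, where $a_1,a_2,a_3\ge k$ and the entries have degree less than $d$, with memory $\bigO(a_1a_2a_3d/k)$.
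\end{enumerate}
\end{lemma}
\begin{proof}
The Cooley--Tukey algorithm with radix $\Theta(S)$ has $\bigO(1)$ stages. Each stage consists of disjoint transforms of length at most $S$, a scaling, and a fixed permutation. This gives the first item. For the second, evaluate $f$ at $\bigO(jd)$ roots of unity, apply the formula to each value locally, and interpolate. For the third, evaluate all entries at $\bigO(d)$ roots of unity and cut the matrices into $k\times k$ blocks. Use one machine for every point and every product of two blocks. These are $\bigO(a_1a_2a_3d/k^3)$ machines with $\bigO(k^2)$ words each. Then add up the block products and interpolate.
\end{proof}

A matrix that is zero outside $k$ rows and $k$ columns can be written as $UV^\top$, where $U$ and $V$ are $n\times 2k$ matrices. Indeed, it is the sum of $k$ matrices with one nonzero row and $k$ matrices with one nonzero column. We express the effect of a batch in this form.

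\begin{lemma}\label{l:woodbury}
Let $M\in\F^{n\times n}$ be invertible, and let $U,V$ have $n$ rows and $\bigO(k)$ columns. Given $M^{-1}$, it is cheap to gather $V^\top M^{-1}U$ on one machine, and to compute $(M+UV^\top)^{-1}$ if it exists.
\end{lemma}
\begin{proof}
Let $C=I+V^\top M^{-1}U$. The determinant lemma and the Woodbury identity state that
\[
\det(M+UV^\top)=\det M\cdot\det C,\qquad (M+UV^\top)^{-1}=M^{-1}-(M^{-1}U)\,C^{-1}\,(V^\top M^{-1}).
\]
Every product here has a dimension that is $\bigO(k)$, so it is cheap by Lemma~\ref{l:mult}. The matrix $C$ has $\bigO(S)$ entries and is inverted locally.
\end{proof}

\begin{lemma}\label{l:div}
Let $\chi$ be monic of degree $n$. Given polynomials with $\bigO(n^2)$ coefficients in total, it is cheap to compute their quotients and remainders modulo $\chi$.
\end{lemma}
\begin{proof}
Write the reversal $x^n\chi(1/x)$ as $1-f$, so that $f(0)=0$. Compute $\iota=(\sum_{i<n}f^i)\bmod x^n$. The polynomial $\eta=1-(1-f)\iota$ has degree less than $2n$ and is divisible by $x^n$. Since
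\[
(1-f)\cdot\iota\sum_{i<j}\eta^i=1-\eta^j,
\]
Lemma~\ref{l:mult} cheaply gives $(1-f)^{-1}\bmod x^{jn}$ for any $j=\bigO(n)$. For a polynomial $\phi$ of degree $\ell\ge n$, the reversal of $\phi\quo\chi$ is the reversal of $\phi$ times $(1-f)^{-1}$ modulo $x^{\ell-n+1}$. So the quotient and the remainder cost two multiplications with memory $\bigO(\ell)$.
\end{proof}

\begin{lemma}\label{l:inv}
Let $\chi$ be monic of degree $n$, and let $g$ be coprime to $\chi$ and of degree less than $n$. Then it is cheap to compute $g^{-1}\bmod\chi$.
\end{lemma}
\begin{proof}
Let $b=\lceil\sqrt n\rceil$. The powers $g^0,\dots,g^b$ have $\bigO(n^2)$ coefficients in total, so we can compute them and reduce them modulo $\chi$. We do the same for the powers of $g^b\bmod\chi$. One more modular product per exponent gives $g^j\bmod\chi$ for all $0\le j\le n$.

Let $\lambda_1,\dots,\lambda_n$ be the roots of $\chi$ in the algebraic closure, with multiplicities, and let $s_\ell=\sum_i\lambda_i^\ell$. Since $\chi'/\chi=\sum_{\ell\ge0}s_\ell x^{-\ell-1}$, the numbers $s_0,\dots,s_{n-1}$ are the coefficients of $(x^n\chi')\quo\chi$. Their inner products with the coefficient vectors of $g^j\bmod\chi$ give $\tau_j=\sum_i g(\lambda_i)^j$ for $j\le n$. As $p>n$, Newton's identities can be written as
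\[
\sum_{j=0}^n\gamma_jy^j:=\prod_{i=1}^n\bigl(1-y\,g(\lambda_i)\bigr)\equiv\sum_{i=0}^n\frac1{i!}\Bigl(-\sum_{j=1}^n\frac{\tau_jy^j}{j}\Bigr)^{i}\pmod{y^{n+1}} .
\]
The right side is cheap by Lemma~\ref{l:mult}. Multiplication by $g$ on $\F[x]/(\chi)$ has eigenvalues $g(\lambda_i)$, so the Cayley--Hamilton theorem gives $\sum_j\gamma_jg^{n-j}\equiv0\pmod\chi$. By coprimality $\gamma_n\ne0$. Hence
$g^{-1}\equiv-\gamma_n^{-1}\sum_{j<n}\gamma_jg^{n-1-j}$,
which is a linear combination of remainders that we already have.
\end{proof}

\subsection{Description and query operations.}
For $A\in\F^{n\times n}$, and with $\one$ denoting the all-ones vector, let
\[
\chi=\det(xI-A),\qquad N=\adj(xI-A),\qquad P=N\one,\qquad Q=N^\top\one,\qquad g=\one^\top N\one .
\]
The polynomial $\chi$ is monic of degree $n$, and all the other polynomials have degree less than $n$. We call $A$ \emph{admissible} if $g$ is coprime to $\chi$ and $\chi$ does not vanish at any $2n$-th root of unity.

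The \emph{compressed adjugate} of an admissible matrix consists of $\chi$, the vectors $P$ and $Q$, and $h=g^{-1}\bmod\chi$. It takes $\bigO(n^2)$ words. The matrix $N$ is never stored.

\begin{lemma}\label{l:query}
For all $u,v$ we have $N_{uv}=P_uQ_vh\bmod\chi$. In particular, it is cheap to compute any $n$ entries of $N$ from the compressed adjugate.
\end{lemma}
\begin{proof}
By Jacobi's identity, every $2\times2$ minor of the adjugate of a matrix is divisible by its determinant. Thus $N_{uv}N_{ab}\equiv N_{ub}N_{av}\pmod\chi$ for all $a,b$. Summing over $a$ and $b$ gives $N_{uv}\,g\equiv P_uQ_v$. The formula follows because $\deg N_{uv}<n$, and Lemmas~\ref{l:mult} and~\ref{l:div} evaluate it.
\end{proof}

\subsection{Edit operations.}
An update will require $2k$ remainders modulo $\chi$ for each of the $n$ vertices. Computing all of them would take memory $\Theta(kn^2)$. The next lemma computes the combinations that we need without computing the remainders themselves.

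\begin{lemma}\label{l:combine}
Let $\chi$ be monic of degree $n$. Let $q_1,\dots,q_{2k}$, $y_1,\dots,y_{2k}$, and $P_1,\dots,P_n$ have degree less than $n$. Then it is cheap to compute the $n$ polynomials
\[
\Phi_u=\sum_{t=1}^{2k}y_t\cdot(q_tP_u\bmod\chi).
\]
\end{lemma}
\begin{proof}
Let $m=n/k$, and write $P_u=\sum_{j=0}^{k-1}x^{jm}P_{ju}$ with $\deg P_{ju}<m$. We first compute the following polynomials, which do not depend on $u$:
\[
q_{tj}=x^{jm}q_t\bmod\chi,\qquad H_{tj}=(x^mq_{tj})\quo\chi,\qquad Z_j=\sum_ty_tq_{tj},\qquad Y_t=\chi\,y_t .
\]
This takes $\bigO(k^2)=\bigO(n)$ multiplications and divisions in degree $\bigO(n)$, so it is cheap. Note that $\deg H_{tj}<m$.

The polynomial $\sum_jq_{tj}P_{ju}$ is congruent to $q_tP_u$ modulo $\chi$. We claim that its quotient by $\chi$ equals
\[
D_{tu}=\Bigl(\sum_jH_{tj}P_{ju}\Bigr)\quo x^m .
\]
To see this, write $x^mq_{tj}=H_{tj}\chi+r_{tj}$ with $\deg r_{tj}<n$. Then
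\[
\frac{\sum_jq_{tj}P_{ju}}{\chi}=\frac{\sum_jH_{tj}P_{ju}}{x^m}+\frac{\sum_jr_{tj}P_{ju}}{x^m\chi}.
\]
The last fraction has negative degree, so the other two have the same polynomial part. This proves the claim. It follows that $q_tP_u\bmod\chi=\sum_jq_{tj}P_{ju}-\chi D_{tu}$, and therefore
\begin{equation}\label{e:phi}
\Phi_u=\sum_jZ_jP_{ju}-\sum_tY_tD_{tu}.
\end{equation}

All the $D_{tu}$ come from one product of the $2k\times k$ matrix $(H_{tj})$ and the $k\times n$ matrix $(P_{ju})$, and they have degree less than $m$. To evaluate \eqref{e:phi}, cut each $Z_j$ and $Y_t$, whose degree is less than $2n$, into $2k$ pieces of $m$ coefficients. Then \eqref{e:phi} becomes one product of a $2k\times3k$ matrix and a $3k\times n$ matrix, after which the $2k$ entries of each column are shifted and added. In both products the entries have degree less than $m$. By Lemma~\ref{l:mult}, they take memory $\bigO(k\cdot k\cdot n\cdot m/k)=\bigO(n^2)$.
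\end{proof}

\begin{lemma}\label{l:update}
Let $A$ and $A^+=A+UV^\top$ be admissible, where $U,V\in\F^{n\times2k}$. Given $U$, $V$, and the compressed adjugate of $A$, it is cheap to compute the compressed adjugate of $A^+$.
\end{lemma}
\begin{proof}
We mark the quantities of $A^+$ with a plus sign. Over $\F(x)$, let $R=(xI-A)^{-1}=N/\chi$ and $C=I-V^\top RU$. The determinant lemma gives $\chi^+=\chi\det C$, and we have
\begin{equation}\label{e:resolvent}
R^+=R+RUV^\top R^+ .
\end{equation}
Let $y=V^\top P^+$, a vector of $2k$ polynomials of degree less than $n$. Multiplying \eqref{e:resolvent} by $V^\top$ on the left and by $\one$ on the right gives $Cy/\chi^+=V^\top P/\chi$. Hence
\begin{equation}\label{e:small}
\chi^+=\chi\det C,\qquad y=\adj(C)\,V^\top P .
\end{equation}
Multiplying \eqref{e:resolvent} by $\chi\chi^+\one$ on the right gives
\begin{equation}\label{e:large}
\chi P^+=\chi^+P+NUy .
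\end{equation}

\paragraph{Computing $\chi^+$ and $y$}
We regard $P$ and $Q$ as $n\times n$ matrices of coefficients and compute $V^\top P$ and $U^\top Q$ by Lemma~\ref{l:mult}. Next we compute $q_t=h\,(U^\top Q)_t\bmod\chi$ for $t\le 2k$. By Lemma~\ref{l:query} and linearity,
\[
(NU)_{ut}=q_tP_u\bmod\chi,\qquad (V^\top NU)_{st}=q_t\,(V^\top P)_s\bmod\chi .
\]
The matrix $V^\top NU$ has $4k^2\le4n$ entries, so it is cheap to compute all of them. We evaluate $V^\top NU$, $V^\top P$, and $\chi$ at the $2n$-th roots of unity. For each root $z$, the $\bigO(S)$ values go to one machine. Since $\chi(z)\neq0$, this machine can form $C(z)$ and obtain $\chi^+(z)$ and $y(z)$ from \eqref{e:small}. Interpolation gives $\chi^+$ and $y$.

\paragraph{Computing $P^+$ and $Q^+$}
The entry $(NUy)_u$ is the polynomial $\Phi_u$ of Lemma~\ref{l:combine}. So the right side of \eqref{e:large} is cheap, and division by $\chi$ gives $P^+$. Transposing $A$ exchanges $P$ with $Q$ and preserves $\chi$ and $h$. Hence the same procedure applied to $A^\top+VU^\top$ gives $Q^+$.

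\paragraph{Computing $h^+$}
We set $g^+=\sum_uP^+_u$. It is coprime to $\chi^+$ because $A^+$ is admissible, so Lemma~\ref{l:inv} applies.
\end{proof}

\section{Distances and Reachability in Batch Dynamic \MPC.}\label{sec:dist}
In this section and the next one, the graph is initially empty. Any other graph can be loaded with $n/k$ batches.

\begin{theorem}\label{thm:dist}
There is a randomized \MPC{} algorithm with local memory $S=\Theta(n^\alpha)$ and total memory $\bigO(n^2)$ that maintains an unweighted directed graph and uses
\begin{itemize}
\item $\bigO(1)$ rounds for initialization,
\item $\bigO(1)$ rounds to process a batch of width $\bigO(\sqrt S)$ and to output the transitive closure and the strongly connected components,
\item $\bigO(1)$ rounds to report the exact distances of any $n$ given pairs, or a shortest path tree from any given source.
\end{itemize}
For any constant $c$, the first $n^c$ outputs are all correct with probability at least $1-n^{-c}$, even if the batches and queries depend on earlier outputs.
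\end{theorem}

\begin{proof}
At the start we choose independent uniform elements $a_{uv}\in\F$ for all ordered pairs. A graph is represented by the matrix $A$ with $A_{uv}=a_{uv}$ if $u=v$ or $(u,v)$ is an edge, and $A_{uv}=0$ otherwise.

\paragraph{Properties of the matrix}
Fix a graph. We claim that the following hold with probability $1-\bigO(n^3/p)$:
\begin{enumerate}
\item $A$ is invertible and admissible;
\item if $u$ reaches $v$, then $(A^{-1})_{uv}\ne0$ and $\deg N_{uv}=n-1-\dist(u,v)$;
\item if $u$ does not reach $v$, then $(A^{-1})_{uv}=0$ and $N_{uv}=0$.
\end{enumerate}
We show that it suffices to avoid the zeros of some nonzero polynomials in the variables $a_{uv}$ whose degrees add up to $\bigO(n^3)$. The claim then follows from the Schwartz--Zippel lemma.

For a fixed $z\in\F$, the value $\chi(z)$ is a nonzero polynomial of degree $n$ in the variables. We use this for $z=0$ and for the $2n$-th roots of unity. The leading coefficient of $g$ is $n\neq0$, so the resultant of $\chi$ and $g$ is a polynomial of degree at most $2n^2$ in the variables. It is nonzero. Indeed, for a diagonal matrix with distinct entries we have $g=\sum_u\prod_{w\ne u}(x-a_{ww})$, which vanishes at no root of $\chi$. This gives the first property.

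Next, $N/\chi=\sum_{\ell\ge0}A^\ell x^{-\ell-1}$ and $A^{-1}=-N(0)/\chi(0)$. The entry $(A^\ell)_{uv}$ is zero for $\ell<\dist(u,v)$, which gives the third property. For $\ell=\dist(u,v)<\infty$, this entry is a sum of distinct monomials of degree less than $n$, one for each shortest path. If its value is nonzero, then $\deg N_{uv}=n-1-\ell$. Finally, if $u$ reaches $v$, then $\adj(A)_{uv}$ is a nonzero polynomial of degree less than $n$. It takes the value $\pm1$ when the diagonal and the edges of one $u$--$v$ path are set to $1$ and all other variables to $0$. This proves the claim.

\paragraph{Initialization}
We maintain $A$, $A^{-1}$, and the compressed adjugate of $A$. Initially $A$ is diagonal, $\chi=\prod_u(x-a_{uu})$, and $P_u=Q_u=\chi/(x-a_{uu})$. We compute the values of these polynomials at the $2n$-th roots of unity by Fact~\ref{f:basic}, interpolate, and apply Lemma~\ref{l:inv}.

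\paragraph{Processing a batch}
A batch of width $k$ changes only $k$ rows and $k$ columns of $A$, so we apply Lemmas~\ref{l:woodbury} and~\ref{l:update}. The nonzero entries of $A^{-1}$ form the transitive closure. We label each vertex $v$ by the smallest $u$ such that $u$ and $v$ reach each other.

\paragraph{Answering queries}
Lemma~\ref{l:query} gives the $n$ requested entries of $N$, and their degrees give the distances. For a tree rooted at $s$, we query all pairs $(s,v)$. The parent of a reachable vertex $v\ne s$ is its smallest in-neighbor $u$ with $\dist(s,u)=\dist(s,v)-1$.

\paragraph{Adaptive inputs}
Every correct output is a function of the graph and the query alone. Fix the coins of the adversary, and consider the sequence of $\bigO(n^c)$ graphs that it produces when it receives the correct outputs. This sequence does not depend on the $a_{uv}$. With probability $1-\bigO(n^{c+3}/p)\ge1-n^{-c}$, the three properties hold for all these graphs. In that case, by induction, the actual execution follows this sequence and is correct.
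\end{proof}

\section{The Size of a Maximum Matching in Batch Dynamic \MPC.}\label{sec:size}
Let $\nu(G)$ be the size of a maximum matching of an undirected graph $G$. The \emph{Gallai--Edmonds partition} consists of the vertices $v$ with $\nu(G-v)=\nu(G)$, their other neighbors, and the remaining vertices.

\begin{theorem}\label{thm:size}
With the same bounds on memory, rounds, batch width, and error probability as in Theorem~\ref{thm:dist}, one can maintain $\nu(G)$ and the Gallai--Edmonds partition of a general graph $G$.
\end{theorem}

\begin{proof}
Let $B$ be the Tutte matrix of $G$ with random values fixed at the start: $B_{uv}=-B_{vu}=a_{uv}$ for an edge $uv$ with $u<v$, and all other entries are zero. The symbolic Tutte matrix has rank $2\nu(G)$ \cite{Lovasz}. So for a fixed graph, with probability $1-\bigO(n^2/p)$, we have $\rank B=2\nu(G)$, and the same holds for all the graphs $G-v$.

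\paragraph{Completing $B$ to an invertible matrix}
Let $F$ be the $n\times n$ Fourier matrix, and let $\Lambda_1,\Lambda_2$ be diagonal matrices with independent uniform nonzero entries. Let $X_j$ consist of the first $j$ columns of $\Lambda_1F$, and let $Y_j$ consist of the first $j$ rows of $F\Lambda_2$. Put $M_j=B+X_jY_j$ and $d=n-\rank B$. The matrix $M_j$ is singular for $j<d$. We claim that $M_d$ is invertible with probability $1-\bigO(n/p)$.

Let the columns of $K$ be a basis of the kernel of $B$, and let the rows of $L$ be a basis of its left kernel. By the Cauchy--Binet formula,
\[
\det(Y_dK)=\sum_{|I|=d}\det F_{[d],I}\cdot\det K_{I,[d]}\cdot\prod_{i\in I}(\Lambda_2)_{ii}.
\]
Every $\det F_{[d],I}$ is a nonzero Vandermonde determinant, and some $\det K_{I,[d]}$ is nonzero. Hence $Y_dK$ is invertible with probability $1-\bigO(n/p)$, and by symmetry so is $LX_d$. Suppose that both are invertible and $M_dz=0$. Multiplying by $L$ gives $Y_dz=0$, and so $Bz=0$. Thus $z=Kw$ with $Y_dKw=0$, and $z=0$. This proves the claim.

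We maintain $d$ and $M_d^{-1}$. Initially $d=n$ and $M_n=\Lambda_1F^2\Lambda_2$. This matrix is easy to invert, because $F^2$ is $n$ times a permutation matrix.

\paragraph{Processing a batch}
A batch changes $B$ by a matrix of rank at most $2k$, so the new value $d^+$ satisfies $|d^+-d|\le2k$. We form matrices $U,V$ with at most $6k$ columns. They contain the factors of $B^+-B$, together with the columns of $\Lambda_1F$ and the rows of $F\Lambda_2$ whose positions lie in $(d-2k,d+2k]$. For every candidate $j\in[0,n]$ with $|j-d|\le2k$ we have
\[
M_j^+=M_d+UE_jV^\top
\]
for an explicit diagonal matrix $E_j$ with entries in $\{0,\pm1\}$. So $M_j^+$ is invertible if and only if $I+V^\top M_d^{-1}UE_j$ is. By Lemma~\ref{l:woodbury}, we gather $V^\top M_d^{-1}U$ on one machine. It tests all the candidates locally, and the smallest one that passes is $d^+$. Lemma~\ref{l:woodbury} then gives the new inverse.

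\paragraph{Generating the output}
The size of a maximum matching is $(n-d)/2$. Since $M_dK=X_d(Y_dK)$, the columns of $M_d^{-1}X_d$ span the kernel of $B$. We compute this matrix with $n$ Fourier transforms. Its row $v$ is nonzero if and only if some basis of the columns of $B$ avoids column $v$. In a skew-symmetric matrix, the principal submatrix indexed by a column basis is invertible. So the condition holds if and only if deleting row and column $v$ preserves the rank, that is, $\nu(G-v)=\nu(G)$. The rest of the partition is read from the edges.

The outputs depend only on the graph, so adaptive inputs are handled as in Theorem~\ref{thm:dist}.
\end{proof}

\section{Weighted Matchings and Weighted Paths in Batch Dynamic \MPC.}\label{sec:weighted}

\begin{theorem}\label{thm:weighted}
Let the edge weights lie in $\{1,\dots,W\}$, where $W\le\poly(n)$. With local memory $S=\Theta(n^\alpha)$, polynomial total memory, $\bigO(\log n)$ rounds of preprocessing of any initial graph, and $\bigO(1)$ rounds per batch of width $\bigO(\sqrt S)$, one can maintain
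\begin{enumerate}
\item the distances between all pairs of vertices of a directed graph, deterministically;
\item a structure that lists a shortest path between any two given vertices in $\bigO(1)$ rounds;
\item the edge set of a maximum weight matching of a general undirected graph.
\end{enumerate}
Items 2 and 3 use randomness only in preprocessing. With probability at least $1-2^{-n}$, they are correct for all sequences of updates simultaneously.
\end{theorem}

With polynomial memory we can store the adjugate in full, and no genericity assumption is needed to update it.

\begin{lemma}\label{l:full}
Let $p$ be any prime with $3nd+1<p\le\poly(n)$. Let $M,M^+\in\F_p[x]^{n\times n}$ have entries of degree at most $d$ and nonzero determinants, and let them agree outside $k$ given rows and $k$ given columns. From the two matrices, $\det M$, and $\adj M$, one can compute $\det M^+$ and $\adj M^+$ deterministically in $\bigO(1)$ rounds with polynomial total memory.
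\end{lemma}
\begin{proof}
Evaluate the given polynomials at all $z\in\F_p^*$ in parallel. If $\det M(z)\ne0$, then we know $M(z)^{-1}$. The procedure of Lemma~\ref{l:woodbury} uses no roots of unity, so it works over $\F_p$. It gives $\det M^+(z)$ and, if this value is nonzero, also $\adj M^+(z)$. This succeeds for at least $p-1-2nd>nd$ points, and every polynomial $f$ that we want has degree at most $nd$. Lagrange's formula, which is a sum of products, gives the values of $f$ on all of $\F_p^*$. The coefficient of $x^i$ in $f$ is then $-\sum_{z\in\F_p^*}f(z)z^{-i}$. All these steps are covered by Fact~\ref{f:basic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
We maintain polynomially many matrices by Lemma~\ref{l:full}. Their initial determinants and adjugates are computed at every point of $\F_p^*$ by Csanky's algorithm \cite{Csanky}, which has $\bigO(\log n)$ stages of matrix products, and are then interpolated. We write $\ord f$ for the lowest exponent that occurs in $f$, with $\ord0=\infty$.

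\paragraph{Distances}
Let $M=I-A$, where $A_{uv}=x^{w(u,v)}$ for an edge $(u,v)$ and $A_{uv}=0$ otherwise. The constant term of $\det M$ is $1$, and $M^{-1}=\sum_\ell A^\ell$ as a power series. So over the integers, the lowest term of $\adj(M)_{uv}$ is $\sigma x^{\dist(u,v)}$, where $\sigma$ is the number of shortest $u$--$v$ paths. If there is no path, the entry is zero. A shortest path is determined by its vertex set, so $\sigma<2^n$, and a positive $\sigma$ has fewer than $n$ prime factors. We maintain $M$ modulo each of the first $n$ primes above $3nW+1$. The smallest value of $\ord\adj(M)_{uv}$ over these primes is $\dist(u,v)$.

\paragraph{Breaking ties for all graphs at once}
The isolation lemma \cite{MVV} says that if the elements of an $m$-element set get independent uniform weights from $\{1,\dots,r\}$, then a fixed nonempty family of subsets has a unique lightest member with probability at least $1-m/r$. Following Reinhardt and Allender \cite{RA}, we use many weight functions. Let $J=n^2\lceil\log_2(W+1)\rceil+2n$. During preprocessing we draw functions $\rho_1,\dots,\rho_J$ from the pairs of vertices to $\{1,\dots,2n^2\}$, with independent uniform values.

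Each $\rho_i$ isolates a member of a fixed family with probability at least $1/2$. Below we use $n^2+1$ families for each of at most $(W+1)^{n^2}$ weighted graphs. With probability at least $1-(n^2+1)2^{-2n}\ge1-2^{-n}$, every one of them has an isolating function. We assume this from now on. On a simple path or a matching, the total value of $\rho_i$ is less than $2n^3$.

\paragraph{Paths}
For each $i$, we maintain the distances $\dist_i$ under the weights $2n^3w+\rho_i$. Given $s$ and $t$ with $\dist(s,t)<\infty$, we list the vertices $v$ with $\dist_i(s,v)+\dist_i(v,t)=\dist_i(s,t)$ in the order of $\dist_i(s,v)$. If $\rho_i$ isolates a member of the family of shortest $s$--$t$ paths, then the list is that path. We check all $J$ lists and return one that is an $s$--$t$ path of length $\dist(s,t)$.

\paragraph{Matchings}
Give weight $0$ to all non-edges. Since $n$ is even, a heaviest perfect matching of the complete graph, restricted to the edges of $G$, is a maximum weight matching of $G$. Define the costs $c_i(e)=2n^3(W-w(e))+\rho_i(e)$. For at least one $i$, the perfect matching of minimum cost is unique, and it is a heaviest one.

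Let $B_i$ be the skew-symmetric matrix with entries $x^{c_i(uv)}$ for $u<v$. It may be singular, so we maintain $B_i+x^DI$ instead, where $D=2n^4(W+1)+1$, modulo one prime above $3nD+1$. The determinant of this matrix is monic, and so it is never zero. A batch changes only the rows and columns indexed by $T$. Since $D>n\max_ec_i(e)$, reducing the determinant and the adjugate modulo $x^D$ recovers $\det B_i$ and $\adj B_i$. As in \cite{MVV}, for every $i$ we form the set of pairs $uv$ with
\begin{equation}\label{e:mvv}
c_i(uv)+\ord\adj(B_i)_{uv}=\ord\det B_i .
\end{equation}

Suppose that the minimum cost $c^*$ under $c_i$ is attained by a unique perfect matching. The Pfaffian $\Pf B_i$ is a signed sum of $x^{c_i(\mu)}$ over the perfect matchings $\mu$, so $\ord\Pf B_i=c^*$ and $\ord\det B_i=2c^*$. Moreover, $\adj(B_i)_{uv}=\pm\Pf B_i\cdot\Pf B_i^{uv}$, where $B_i^{uv}$ omits the rows and columns $u$ and $v$. The polynomial $x^{c_i(uv)}\Pf B_i^{uv}$ is a signed sum over the perfect matchings that contain $uv$. Its order is $c^*$ exactly when the optimal matching contains $uv$. So for this $i$, the set defined by \eqref{e:mvv} is the optimal matching.

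We discard the sets that are not perfect matchings, take the heaviest remaining set, and output its pairs that are edges of $G$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AW} R.~Andrews and A.~Wigderson. Constant-depth arithmetic circuits for linear algebra problems. In \emph{FOCS}, 2024. arXiv:2404.10839.

\bibitem{BJMS} A.~Bostan, C.-P.~Jeannerod, C.~Mouilleron, and \'E.~Schost. On matrices with displacement structure: generalized operators and faster algorithms. \emph{SIAM J. Matrix Anal. Appl.}, 38(3), 2017.

\bibitem{BKP} J.~van den Brand, A.~Karczmarz, and A.~Patel. Dynamic distances without matrix inverse. arXiv:2610.28573, 2026.

\bibitem{BKZ} J.~van den Brand, V.~Kumar, and D.~J.~Zhang. Dynamic rank, basis, and matching. arXiv:2605.09917, 2026.

\bibitem{BS} J.~van den Brand and T.~Saranurak. Sensitive distance and reachability oracles for large batch updates. In \emph{FOCS}, 2019.

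\bibitem{Csanky} L.~Csanky. Fast parallel matrix inversion algorithms. \emph{SIAM J. Comput.}, 5(4), 1976.

\bibitem{CMM} A.~Czumaj, G.~Mishra, and A.~Mukherjee. Streaming graph algorithms in the massively parallel computation model. In \emph{PODC}, 2024. arXiv:2501.10230.

\bibitem{DGJMST} S.~Datta, C.~Gupta, R.~Jain, A.~Mukherjee, V.~R.~Sharma, and R.~Tewari. Dynamic meta-theorems for distance and matching. arXiv:2109.01875, 2021.

\bibitem{DKMTVZ} S.~Datta, P.~Kumar, A.~Mukherjee, A.~Tawari, N.~Vortmeier, and T.~Zeume. Dynamic complexity of reachability: how many changes can we handle? In \emph{ICALP}, 2020.

\bibitem{DMVZ} S.~Datta, A.~Mukherjee, N.~Vortmeier, and T.~Zeume. Reachability and distances under multiple changes. In \emph{ICALP}, 2018.

\bibitem{DDKPSS} L.~Dhulipala, D.~Durfee, J.~Kulkarni, R.~Peng, S.~Sawlani, and X.~Sun. Parallel batch-dynamic graphs: algorithms and lower bounds. In \emph{SODA}, 2020.

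\bibitem{FKPRS} K.-T.~Foerster, J.~H.~Korhonen, A.~Paz, J.~Rybicki, and S.~Schmid. Input-dynamic distributed algorithms for communication networks. arXiv:2005.07637, 2020.

\bibitem{FS} G.~S.~Frandsen and P.~Sankowski. Dynamic normal forms and dynamic characteristic polynomial. \emph{Theoret. Comput. Sci.}, 412(16), 2011.

\bibitem{Goodrich} M.~T.~Goodrich. Communication-efficient parallel sorting. \emph{SIAM J. Comput.}, 29(2), 1999.

\bibitem{GSZ} M.~T.~Goodrich, N.~Sitchinava, and Q.~Zhang. Sorting, searching, and simulation in the MapReduce framework. In \emph{ISAAC}, 2011.

\bibitem{Hesse} W.~Hesse. The dynamic complexity of transitive closure is in DynTC$^0$. \emph{Theoret. Comput. Sci.}, 296(3), 2003.

\bibitem{ILMP} G.~F.~Italiano, S.~Lattanzi, V.~S.~Mirrokni, and N.~Parotsidis. Dynamic algorithms for the massively parallel computation model. In \emph{SPAA}, 2019.

\bibitem{KS} A.~Karczmarz and P.~Sankowski. Sensitivity and dynamic distance oracles via generic matrices and Frobenius form. In \emph{FOCS}, 2023. arXiv:2308.08870.

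\bibitem{KSV} H.~Karloff, S.~Suri, and S.~Vassilvitskii. A model of computation for MapReduce. In \emph{SODA}, 2010.

\bibitem{Lenzen} C.~Lenzen. Optimal deterministic routing and sorting on the congested clique. In \emph{PODC}, 2013.

\bibitem{Lovasz} L.~Lov\'asz. On determinants, matchings, and random algorithms. In \emph{FCT}, 1979.

\bibitem{MVV} K.~Mulmuley, U.~V.~Vazirani, and V.~V.~Vazirani. Matching is as easy as matrix inversion. \emph{Combinatorica}, 7(1), 1987.

\bibitem{NS} D.~Nanongkai and M.~Scquizzato. Equivalence classes and conditional hardness in massively parallel computations. \emph{Distributed Comput.}, 35(2), 2022.

\bibitem{NO} K.~Nowicki and K.~Onak. Dynamic graph algorithms with batch updates in the massively parallel computation model. In \emph{SODA}, 2021. arXiv:2002.07800.

\bibitem{RA} K.~Reinhardt and E.~Allender. Making nondeterminism unambiguous. \emph{SIAM J. Comput.}, 29(4), 2000.

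\bibitem{San04} P.~Sankowski. Dynamic transitive closure via dynamic matrix inverse. In \emph{FOCS}, 2004.

\bibitem{San07} P.~Sankowski. Faster dynamic matchings and vertex connectivity. In \emph{SODA}, 2007.

\end{thebibliography}

\end{document}
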